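\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\EU}{\mathrm{EU}}
\newcommand{\EQEF}{\mathbf{EQEF}}
\newcommand{\Fib}{\mathrm{Fib}}

\title{How Nonstandard Must a Prior Be?\\
Sharp Knowledge-Based Characterizations of\\ Sequential and Perfect Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halpern and Moses characterized sequential and perfect equilibrium by a knowledge-based program run under some nonstandard common prior. We determine how complicated that prior has to be. Consider an $n$-player game with perfect recall whose strategy space has dimension $m$. Sequential equilibrium is characterized by priors built from monomials of degree at most $(2n-1)^{m/2}$ in one infinitesimal. Perfect equilibrium is characterized by polynomial priors in which every move has order at most $\Delta=(2n+1)^{m+1}$, with utilities compared up to order $\Delta^2$. All three exponents are optimal: for $m\ge n$, the worst-case values are $n^{(1/2+o(1))m}$, $(\Theta(n))^m$, and $(\Theta(n))^{2m}$. This improves the bounds of Callejas, Govindan, and Pahl, and answers their question of whether those bounds can be tightened.
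\end{abstract}

\section{Introduction}

A refinement of Nash equilibrium has to say what players believe after events that should not have happened. One way to do so is to give these events infinitesimal probability. Halpern and Moses \cite{HM07}, building on Halpern \cite{Hal09}, used this idea to describe refinements by a \emph{knowledge-based (kb) program}, $\EQEF$, which tells a player to make her intended move if she believes that no other move would do better. Their Theorem~3.4 says that a strategy profile is a sequential equilibrium iff it implements $\EQEF$ under some nonstandard common prior with independent choices, where infinitesimal differences in utility are ignored. If such differences are not ignored, one gets perfect equilibrium. The later version \cite{HM17} proves characterizations of this kind for sequential, perfect, and quasi-perfect equilibrium.

In these theorems the prior ranges over all measures with values in an elementary extension of the reals. They do not say how fine a scale of infinitesimals the players need. The following game shows that the scale can be very fine.

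There are $t$ switches. Alice owns the odd ones and Bob the even ones. Nature picks an index $j\ge3$ and one of two scenarios. In the first, switch $j$ is offered to its owner, and Carol moves only if it is pressed. In the second, Carol moves only if switches $j-1$ and $j-2$ are both pressed. Alice and Bob see only which switch they are offered, and always get~0. Carol sees $j$ but not the scenario. She can pass and get~0, or bet, winning 1 in the first scenario and losing 1 in the second. It is a sequential equilibrium for nobody to press and for Carol to pass. But if switch $j$ is pressed with probability of order $\eps^{v_j}$, passing is rational only if $v_j\ge v_{j-1}+v_{j-2}$. So the exponents must grow at least as fast as the Fibonacci numbers.

We attach two numbers to a characterization. The \emph{order} of a prior is the largest $v$ such that some move has probability of order $\eps^v$. The \emph{precision} of the program is the highest power of $\eps$ that it consults when comparing expected utilities. Let $n$ be the number of players and $m$ the dimension of the space of behavioral strategy profiles. Our results are as follows, where $c>0$ is an absolute constant and the lower bounds hold for all $m\ge n$ as $n\to\infty$.
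\begin{center}
\begin{tabular}{l|c|c}
 & always sufficient & sometimes necessary\\ \hline
sequential equilibrium, order & $(2n-1)^{m/2}$ & $n^{(1/2-o(1))m}$\\
perfect equilibrium, order & $(2n+1)^{m+1}$ & $(cn)^m$\\
perfect equilibrium, precision & $(2n+1)^{2m+2}$ & $(cn)^{2m}$
\end{tabular}
\end{center}
Thus the quantifier over nonstandard priors can be replaced by one over an explicit finite-dimensional family. On a logarithmic scale, perfect equilibrium needs twice the order that sequential equilibrium does. With two players the contrast is stronger: order $m$ suffices for sequential equilibrium, while perfect equilibrium can require order exponential in~$m$.

That monomials suffice to generate consistent beliefs goes back to Kreps and Wilson \cite{KW82}; see Streufert \cite{Str07} and Dilm\'e \cite{Dil22}. What we add for sequential equilibrium is the size of the exponents. For perfect equilibrium in normal form, Govindan and Klumpp \cite{GK02} showed, in the language of lexicographic probability systems, that some finite order and precision suffice. The best explicit bounds that we know of are due to Callejas, Govindan, and Pahl \cite{CGP21}. For $n\ge3$, their order exceeds $(2n+3)^{5(m+n)}$ and their precision exceeds $(2n+3)^{7(m+n)-1}$. They ask whether these bounds can be tightened. In their setting we obtain $(2n-3)^{m+1}$ and its square, and our lower bounds apply there too. They handle extensive-form games through the agent normal form, so that $n$ becomes the number of information sets. In our bounds, $n$ remains the number of players.

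Section~\ref{sec:background} fixes the definitions. Section~\ref{sec:main} proves the characterizations and then the lower bounds. Section~\ref{sec:conc} discusses related results and what remains open.

\section{Background}\label{sec:background}

We recall only what the proofs use. See \cite{FHMV} for kb programs and \cite{HM07} for their application to games.

\subsection{Games and Strategies}

Throughout, $\Gamma$ is a finite extensive-form game with perfect recall and $n\ge2$ players, in which nature's moves have positive probability. Let $A(I)$ be the set of moves at information set $I$; we take these sets to be disjoint. The \emph{dimension} of $\Gamma$ is $m=\sum_I(|A(I)|-1)$. A \emph{normal-form game} is one in which nature does not move and each player moves once, simultaneously with the others.

A behavioral \emph{profile} $\sigma$ gives each move $a$ a probability $\sigma(a)$. If $\tau$ is a completely mixed profile and $a\in A(I)$, let $V_\tau(a)$ be the expected utility of the player who moves at $I$, conditional on $I$ being reached and $a$ being played. For $a,b\in A(I)$, the \emph{gain} from switching from $a$ to $b$ is
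\[
G_{ab}(\tau)=V_\tau(b)-V_\tau(a).
\]
We call $(a,b)$ a \emph{$\sigma$-pair} if $a$ and $b$ are moves at the same information set and $\sigma(a)>0$.

The profile $\sigma$ is a \emph{perfect equilibrium} if it is the limit of completely mixed profiles $\tau^t$ with $G_{ab}(\tau^t)\le0$ for all $\sigma$-pairs \cite{Sel75}. A \emph{belief system} $\beta$ gives a distribution on the nodes of each information set. The pair $(\sigma,\beta)$ is \emph{consistent} if there are completely mixed profiles $\tau^t\to\sigma$ whose conditional probabilities converge to $\beta$. It is a \emph{sequential equilibrium} if, in addition, each player's continuation strategy is optimal at each of her information sets \cite{KW82}. By the one-shot deviation principle \cite{HJS96}, a consistent pair is a sequential equilibrium iff $\lim_tG_{ab}(\tau^t)\le0$ for all $\sigma$-pairs. We call $\sigma$ \emph{sequential} if there is such a $\beta$.

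\subsection{Priors, Protocols, and Contexts}

Let $\R[[\eps]]$ be the ring of formal power series, ordered so that a series is positive when its first nonzero coefficient is. We write $\ord f$ for the exponent of the first nonzero term of $f$, with $\ord 0=\infty$. The \emph{standard part} of $f$ is its constant term.

A \emph{tremble} of $\sigma$ is a completely mixed profile $\tau$ with entries in $\R[[\eps]]$ whose standard part is $\sigma$. Its \emph{order} is $\max_a\ord\tau(a)$. It is \emph{monomial} if, at each information set, $\tau(a)$ is proportional to $c_a\eps^{k_a}$ for reals $c_a>0$ and integers $k_a\ge0$.

A tremble $\tau$ determines a context. The initial states are the pure strategy profiles. The common prior $\nu_\tau$ chooses the moves at the various information sets independently, according to $\tau$, so every state has positive probability. When a player is to move at $I$, her local state is $(I,a)$, where $a$ is the move that the initial state prescribes at $I$. The protocol $\vec P$ performs $a$ in that state.

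\subsection{Knowledge-Based Programs}

The program $\EQEF$ of \cite{HM07} has, for each available move $a$ of player $i$, the clause
\[
\mathbf{if}\ B_i\Big(\mathsf{do}_i(a)\wedge\forall x\big(\EU_i=x\Rightarrow\textstyle\bigwedge_b(\mathsf{do}_i(b)\succeq \EU_i\le x)\big)\Big)\ \mathbf{then}\ a.
\]
Here $B_i$ is belief and $\succeq$ is the counterfactual conditional. At the local state $(I,a)$, the player's expected utility is $V_\tau(a)$, and if she were to play $b$ it would be $V_\tau(b)$.

At \emph{precision} $K$, expected utilities are truncated after the $\eps^K$ term. Precision 0 compares standard parts, and precision $\infty$ compares exact values. Write $f\le_K0$ if $f\le C\eps^{K+1}$ for some real $C$, and $f\le_\infty0$ if $f\le0$. The test at $(I,a)$ then succeeds iff $G_{ab}(\tau)\le_K0$ for all $b\in A(I)$.

We say that $\vec P$ \emph{implements} $\EQEF$ if the test succeeds at every local state $(I,a)$ such that $a$ has non-infinitesimal probability conditional on $I$. This is the condition used for local rationality in \cite{HM17}. (In \cite{HM07} the test is imposed along runs of non-infinitesimal probability, which, read literally, leaves information sets off the equilibrium path unchecked.)

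We call a tremble $\tau$ of $\sigma$ a \emph{$K$-witness} for $\sigma$ if $\vec P$ implements $\EQEF$ at precision $K$ under the prior $\nu_\tau$. Equivalently,
\[
G_{ab}(\tau)\le_K0\quad\text{for all $\sigma$-pairs }(a,b).
\]

\begin{lemma}\label{lem:trunc}
If $K$ is finite and $\tau$ is a $K$-witness of order at most $\ell$, then truncating its entries after degree $K+\ell$ gives a $K$-witness of the same order.
\end{lemma}
\begin{proof}
Truncation preserves leading terms and the equations $\sum_{a\in A(I)}\tau(a)=1$. It multiplies each entry by a factor $1+O(\eps^{K+1})$. The same is then true of products, positive sums, and quotients of entries, and hence of all conditional probabilities. So each gain changes by $O(\eps^{K+1})$.
\end{proof}

\section{The Main Results}\label{sec:main}

We begin with sequential equilibrium. Let $m_0\le m$ be the number of moves to which $\sigma$ gives probability 0.

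\begin{theorem}\label{thm:seq}
The following are equivalent.
\begin{itemize}
\item[(a)] $\sigma$ is sequential.
\item[(b)] $\sigma$ has a $0$-witness.
\item[(c)] $\sigma$ has a monomial $0$-witness of order at most $(2n-1)^{m_0/2}$.
\end{itemize}
If $n=2$, the bound in (c) can be replaced by $m_0$. The witness in (c) can be chosen to generate any $\beta$ for which $(\sigma,\beta)$ is a sequential equilibrium.
\end{theorem}

\begin{proof}
Clearly (c) implies (b). Given (b), Lemma~\ref{lem:trunc} gives a 0-witness with polynomial entries. Substituting small positive reals for $\eps$ gives completely mixed profiles converging to $\sigma$. Their conditional probabilities and gains converge to the corresponding standard parts, so (a) holds.

Now let $(\sigma,\beta)$ be a sequential equilibrium, with test sequence $\tau^t$. For a vector $k$ indexed by the players' moves, let $k(h)$ be the sum of its entries along the path to node $h$. Consider the following system, in which $h$ and $h'$ range over nodes in a common information set:
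\begin{equation}\label{eq:lp}
\begin{aligned}
k_a&=0 &&\text{if }\sigma(a)>0, &\qquad k(h)-k(h')&=0 &&\text{if }\beta(h),\beta(h')>0,\\
k_a&\ge1 &&\text{if }\sigma(a)=0, & k(h)-k(h')&\ge1 &&\text{if }\beta(h)=0<\beta(h').
\end{aligned}
\end{equation}
Let $\Lambda$ be the linear map given by the left sides of the equations in the first row, and let $\lambda^t_a=\log\tau^t(a)$. By consistency, $\Lambda\lambda^t$ converges. Applying a linear right inverse of $\Lambda$ on its image, we get a convergent sequence $\kappa^t\to\kappa$ with $\Lambda\kappa^t=\Lambda\lambda^t$. The vectors $\kappa^t-\lambda^t$ satisfy the equations in \eqref{eq:lp}, and the left sides of the inequalities tend to $+\infty$ along them. So \eqref{eq:lp} has a real solution.

If $k$ is any integer solution, let $\tau$ be the monomial profile with weights $\exp(\kappa_a)\eps^{k_a}$. Since $\exp(\kappa_a)=\sigma(a)$ when $\sigma(a)>0$, the normalizing factors have standard part 1, and $\tau$ is a tremble of $\sigma$. In each information set, the nodes whose probability has least order are exactly those in the support of $\beta$. By the choice of $\kappa$, their leading coefficients are proportional to $\beta$. Hence $\tau$ generates $\beta$ and is a 0-witness.

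It remains to find a small integer solution. For a probability-0 move $a$ of player $i$, let $w_a$ be the sum of $k$ over $i$'s own moves up to and including $a$. This is well defined by perfect recall. Then $k_a=w_a-w_{a'}$, where $a'$ is $i$'s previous probability-0 move; the second term is absent if there is none. Also, $k(h)$ is a sum of at most one $w$-variable for each player. In $k(h)-k(h')$, the term for the player who moves at $h$ and $h'$ cancels.

So, in the $m_0$ variables $w_a$, each constraint has at most $2n-2$ nonzero coefficients, all $\pm1$, and has right side 0 or 1. The feasible region lies in the nonnegative orthant, so it has a vertex $w=A^{-1}u$. Here $A$ is a nonsingular $m_0\times m_0$ submatrix of the constraint matrix and $u$ is a 0/1 vector. The vector $|\det A|\,w$ is also feasible. By Cramer's rule, each of its entries is, up to sign, the determinant of an integer matrix whose rows have length at most $\sqrt{2n-1}$. Since $k_a\le w_a$, Hadamard's inequality gives (c).

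If $n=2$, each row of $A$ has at most one $+1$ and at most one $-1$, so $A$ is totally unimodular. Then $A^{-1}$ has entries in $\{0,\pm1\}$, and $w$ is integral with entries at most $m_0$.
\end{proof}

Theorem~\ref{thm:seq} is unchanged if, as in \cite{HM07}, the local state at $I$ contains the player's whole pure strategy $T$, and we check those $T$ that have non-infinitesimal probability conditional on $I$. In a sequential equilibrium, each such $T$ is an optimal continuation at $I$, so it passes the test. Conversely, averaging the tests over the $T$ with $T(I)=a$ gives $G_{ab}\le_00$.

For perfect equilibrium, leading terms are not enough, and we need an algebraic lemma. Its proof uses the critical point method \cite{BPR06}; a similar degree count appears in \cite{JPT13}. Let $s$ be a positive infinitesimal and let $\mathcal P=\bigcup_e\R((s^{1/e}))$ be the real closed field of Puiseux series.

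\begin{lemma}\label{lem:alg}
Let $Y$ be a nonempty subset of $[0,1]^p\subseteq\mathcal P^p$ defined by finitely many inequalities $f_j\ge0$, where the $f_j$ have coefficients in $\R(s)$ and degree at most $d\ge1$. Then the minimum of $x_p$ on $Y$ is attained at a point whose coordinates are algebraic over $\R(s)$ and lie in $\R[[s^{1/e}]]$ for some $e\le(2d-1)^p$. The same holds for the maximum.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the minimum. Let $F=\R(s)$ and $D=(2d-1)^p$. Include $x_i\ge0$ and $1-x_i\ge0$ among the inequalities.

Adjoin to $\mathcal P$ new positive infinitesimals, one $\eta_j$ for each inequality and $\theta_1,\dots,\theta_p$, by repeatedly forming fields of Puiseux series. They are algebraically independent over $F$. Let $F'=F(\eta,\theta)$. On elements bounded by an element of $\mathcal P$, taking constant terms in the new infinitesimals, from last to first, defines a ring homomorphism $\lim$ to $\mathcal P$. It preserves weak inequalities and maps bounded elements of $F'$ into $F$.

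In the enlarged real closed field, let $x$ minimize $x_p+\sum_i\theta_ix_i$ subject to $f_j(x)\ge-\eta_j$ for all $j$. The feasible set is closed, bounded, and contains $Y$. So $x$ exists, and $y=\lim x$ minimizes $x_p$ on $Y$. Let $J$ index the constraints that are tight at $x$, and let $q=|J|$.

The gradients $\nabla f_j(x)$, $j\in J$, are linearly independent. To see this, suppose that $\sum_{j\in J}\mu_j\nabla f_j(x)=0$. Since $f_j(x)=-\eta_j$, every $F$-derivation $\partial$ of $F(x)$ satisfies $\sum_j\mu_j\partial\eta_j=0$. As the $\eta_j$ are algebraically independent and the characteristic is 0, the values $\partial\eta_j$ can be prescribed arbitrarily. So $\mu=0$.

The Lagrange multiplier rule holds in every real closed field. It gives $\lambda$ such that
\begin{equation}\label{eq:kkt}
f_j(x)=-\eta_j\quad(j\in J),\qquad \sum_{j\in J}\lambda_j\nabla f_j(x)=(\theta_1,\dots,\theta_{p-1},1+\theta_p).
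\end{equation}
For any solution $(x,\lambda)$ of \eqref{eq:kkt} in an extension of $F'$, the field $F(x,\lambda)$ has $p+q$ generators and contains $p+q$ algebraically independent elements. So the solution is algebraic over $F'$. Hence \eqref{eq:kkt} has only finitely many solutions in an algebraic closure of $F'$.

The system has $q$ equations of bidegree at most $(d,0)$ in $(x,\lambda)$ and $p$ of bidegree at most $(d-1,1)$. By the multihomogeneous B\'ezout theorem \cite{MS87}, the number of isolated solutions is at most the coefficient of $X^pZ^q$ in $(dX)^q((d-1)X+Z)^p$. This is
\[
\binom pq d^q(d-1)^{p-q}\le D.
\]
Conjugates of a solution are solutions, so $[F'(x):F']\le D$.

Now take any $D+1$ polynomials over $F$. Their values at $x$ are linearly dependent over $F'$. Dividing a dependence by its coefficient of largest absolute value and applying $\lim$ gives a nontrivial dependence over $F$ among their values at $y$. Thus $F[y]$ is a field of degree at most $D$ over $F$.

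Finally, let $e$ be least such that the coordinates of $y$ lie in $\R((s^{1/e}))$. The substitutions $s^{1/e}\mapsto\zeta s^{1/e}$, for complex $\zeta$ with $\zeta^e=1$, fix $F$. By minimality of $e$, they give $e$ distinct conjugates of $y$. So $e\le D$. The coordinates lie in $[0,1]$, so they are power series.
\end{proof}

\begin{theorem}\label{thm:perf}
Let $\Delta=(2n+1)^{m+1}$; if $\Gamma$ is a normal-form game, we may instead take $\Delta=(2n-3)^{m+1}$. The following are equivalent.
\begin{itemize}
\item[(a)] $\sigma$ is a perfect equilibrium.
\item[(b)] $\sigma$ has an $\infty$-witness of order at most $\Delta$, with entries algebraic over $\R(\eps)$.
\item[(c)] $\sigma$ has a $\Delta^2$-witness of order at most $\Delta$, whose entries are polynomials of degree at most $\Delta^2+\Delta$.
\item[(d)] For some $\ell\ge1$, $\sigma$ has an $\ell\Delta$-witness of order at most $\ell$.
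\end{itemize}
\end{theorem}

\begin{proof}
To keep degrees low, we use the sequence form \cite{vS96}. For a move $a\in A(I)$ of player $i$, let $r_a$ be the product of the probabilities of $i$'s own moves up to and including $a$. Let $r_I$ be $r_{a'}$ for her last move $a'$ before $I$, or 1 if there is none. Since $\sum_{a\in A(I)}r_a=r_I$, all these quantities are affine functions of $m$ of the $r_a$, which we use as coordinates. Points with all $r_a>0$ correspond to completely mixed profiles, via $\tau(a)=r_a/r_I$.

The probability of a node is a constant times a product of at most one $r$-term for each player. So the probability of reaching $I$ is $r_IR_I$, where $R_I$ has degree at most $n-1$. Also $V_\tau(a)=U_a/(r_aR_I)$, where $U_a$, the sum of probability times utility over the leaves that follow $a$, has degree at most $n$. Hence $G_{ab}=N_{ab}/D_{ab}$, where
\[
N_{ab}=r_aU_b-r_bU_a\qquad\text{and}\qquad D_{ab}=r_ar_bR_I
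\]
have degree at most $n+1$. In a normal-form game, $r_I=1$, and we take $N_{ab}=G_{ab}$, of degree at most $n-1$, and $D_{ab}=1$. In both cases, Lemma~\ref{lem:alg} applies to the two problems below with $p=m+1$ and $(2d-1)^p=\Delta$.

Suppose that (a) holds. Minimize $\delta$ over $(r,\delta)\in[0,1]^{m+1}$ subject to
\[
r_a\ge s\,r_I,\qquad |r_a-\sigma(a)r_I|\le\delta\,r_I,\qquad N_{ab}\le0,
\]
where the first two conditions range over all $I$ and $a\in A(I)$, and the third over all $\sigma$-pairs. The first condition forces all $r_a$ to be positive. A test sequence for $\sigma$ gives feasible points with arbitrarily small real $\delta$, so the minimum has standard part 0. Take the minimizer given by Lemma~\ref{lem:alg}, and put $\eps=s^{1/e}$. The corresponding profile satisfies $\eps^e\le\tau(a)\le1$, has standard part $\sigma$, and has $G_{ab}(\tau)\le0$ for all $\sigma$-pairs. This proves (b).

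By Lemma~\ref{lem:trunc}, (b) implies (c), and (c) is a case of (d).

Suppose that (d) holds, with witness $\tau$. Put $s=\eps^{\ell\Delta+1/2}$, so that $G_{ab}(\tau)\le s$ for all $\sigma$-pairs. Fix a real $\rho>0$, and maximize $w$ over $(r,w)\in[0,1]^{m+1}$ subject to
\[
r_a\ge w\,r_I,\qquad |r_a-\sigma(a)r_I|\le\rho\,r_I,\qquad N_{ab}\le sD_{ab}.
\]
The witness is feasible with $w=\min_a\tau(a)$. So the maximum $w^*$ is positive and has order at most $\ell$ in $\eps$. By Lemma~\ref{lem:alg}, $w^*\in\R[[s^{1/e}]]$ for some $e\le\Delta$. If $w^*$ were infinitesimal, its order in $\eps$ would be at least $(\ell\Delta+\frac12)/\Delta>\ell$. So $w^*$ is not infinitesimal.

The standard part of a maximizer is therefore a real, completely mixed profile within $\rho$ of $\sigma$, with $G_{ab}\le0$ for all $\sigma$-pairs. Since $\rho$ was arbitrary, (a) holds.
\end{proof}

The real closure of $\R(\eps)$ embeds in every non-Archimedean elementary extension of $\R$, so the witnesses in Theorems~\ref{thm:seq}(c) and~\ref{thm:perf}(b) are special cases of those allowed in \cite{HM07,HM17}.

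The proof of Theorem~\ref{thm:perf} also covers quasi-perfect equilibrium \cite{vD84}. There, the gain at an information set $I$ of player $i$ compares a pure continuation strategy with the continuation $\sigma_i$, both played against $\tau_{-i}$. It is a polynomial of degree at most $n-1$ divided by $R_I$, so the same argument applies.

\medskip
We now turn to lower bounds. For sequential equilibrium we use a theorem of Alon and Vu \cite{AV97}, which builds on a construction of H{\aa}stad \cite{Has94}: \emph{the largest absolute value $\chi(b)$ of an entry in the inverse of an invertible $b\times b$ matrix with $0/1$ entries is $b^{(1/2+o(1))b}$.} The difficulty is that enforcing a constraint takes an information set, which adds to $m$. To avoid losing a factor of 2 in the exponent, we use the trembles at these information sets as the variables of the next round of constraints. We write $\Fib_t$ for the Fibonacci numbers, with $\Fib_1=\Fib_2=1$.

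\begin{theorem}\label{thm:seqlow}
For all $b,T\ge1$, there is a game with $3b+1$ players and dimension $(T+1)(b+1)$, and a pure perfect equilibrium of it, all of whose $0$-witnesses have order at least $\chi(b)^T$. For all $t\ge3$, there is such a game with three players and dimension $2t-2$ in which the order is at least $\Fib_t$.
\end{theorem}

\begin{proof}
We first generalize the game in the introduction. A \emph{switch} is an information set with moves \emph{stop} and \emph{go}. A \emph{test} consists of a switch, called its \emph{judge}, and two lists of switches, called \emph{light} and \emph{heavy}. We require that each switch judge at most one test, and that the judge and the members of either one of its lists have distinct owners.

Nature picks a test and one of its lists uniformly at random. The switches on the list are called in turn, followed by the judge. Play ends when someone stops or the judge has moved. Each player moves at most once on a path, so the game has perfect recall. The judge of a test has a \emph{light node} and a \emph{heavy node} at the ends of its lists, and may have other nodes, in other tests. A player who goes at a judge gets $-1$ if she does so at its heavy node and $+1$ at any of its other nodes. All other payoffs are 0.

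Let $\sigma$ stop everywhere. Given a tremble, let $v(x)\ge1$ be the order of the probability of going at $x$, and extend $v$ additively to lists. The gain from going is 0 at a switch that is not a judge. At a judge $I$ it is $1-2\Pr(\text{heavy node}\mid I)$. Two facts follow.
\begin{itemize}
\item[(i)] In every 0-witness, $v(\text{light list})\ge v(\text{heavy list})$ for every test.
\item[(ii)] If the heavy node of each judge has probability of strictly smaller order than all its other nodes, then the tremble is an $\infty$-witness. In that case $\sigma$ is perfect, by Theorem~\ref{thm:perf}.
\end{itemize}

For the second claim of the theorem, take switches $x_1,\dots,x_t$ owned alternately by two players. For $j\ge3$, let a new switch of the third player judge the light list $(x_j)$ against the heavy list $(x_{j-1},x_{j-2})$. By (i), $v(x_t)\ge\Fib_t$. The choice $v(x_j)=2^j$ satisfies (ii).

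For the first claim, start with a matrix attaining $\chi=\chi(b)$. Permute its columns so that the large entry is in the first row of the inverse. Then negate rows so that this row of the inverse is nonnegative. The resulting matrix $A$ has the property that
\begin{equation}\label{eq:amp}
\text{if $u\ge0$ and every entry of $Aw$ is at least $u$, then } w_1\ge\chi u.
\end{equation}
The open cone $\{w:Aw>0\}$ is nonempty, so it contains an integer vector $w^0$ with no zero entry, and $w^0_1>0$. Negating a column of $A$ other than the first preserves \eqref{eq:amp}. So we may assume that $w^0>0$.

The switches are $x_{0,1}$, the $x_{t,c}$ for $1\le t\le T+1$ and $1\le c\le b$, and \emph{gates} $g_1,\dots,g_T$. There are $(T+1)(b+1)$ in all. Switch $x_{t,c}$ belongs to player $(t\bmod3,\,c)$, and one further player owns the gates. For $1\le t\le T$ and $1\le j\le b$, test $(t,j)$ has judge $x_{t+1,j}$ and the following lists:
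\begin{itemize}
\item light: $g_t$, then the $x_{t,c}$ with $A_{jc}=1$;
\item heavy: $g_t$, then $x_{t-1,1}$, then the $x_{t,c}$ with $A_{jc}=-1$.
\end{itemize}
The owners are distinct, as required. Let $v_t=(v(x_{t,1}),\dots,v(x_{t,b}))$. By (i), in a 0-witness every entry of $Av_t$ is at least $v(x_{t-1,1})$. By \eqref{eq:amp} and induction, $v(x_{T,1})\ge\chi^T$.

To see that $\sigma$ is perfect, put $v(x_{0,1})=1$. For $t=1,\dots,T+1$ in turn, let $v_t$ be an integer multiple of $w^0$ so large that every entry of $Av_t$ exceeds $v(x_{t-1,1})$. Let $Q$ be an integer exceeding the sum of all the orders chosen so far, and put $v(g_t)=tQ$. The heavy node of $x_{t+1,j}$ has order less than that of its light node, and less than $(t+1)Q$. Its other nodes come after $g_{t+1}$ or $g_{t+2}$, so have order at least $(t+1)Q$. Thus (ii) applies.
\end{proof}

For perfect equilibrium, we would like to impose the equations $y_{j+1}=y_j^{d}$ with $d$ close to $n$. This is the standard example of a large \L ojasiewicz exponent (see \cite{BM22}). But payoffs are multilinear, and computing each power from $d$ copies of its argument would use up $d$ dimensions. Instead, we change coordinates so that the same variables simulate all the powers at once.

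We encode constraints in payoffs in the usual way (cf.\ \cite{Dat03}). Consider a normal-form game in which each player has strategies $0,\dots,k$, strategy 0 always pays 0, and $\sigma$ has everyone play 0. A player \emph{owns} the $k$ variables giving the probabilities of her other strategies. A polynomial $f$ is \emph{admissible} for player $i$ if each of its monomials is a product of variables owned by distinct players other than $i$.

To \emph{give} such an $f$ to $i$ is to let one of her nonzero strategies pay $-f$, evaluated at the 0/1 vector describing the pure profile played. By independence, the expected payoff of this strategy is $-f$. Each player can be given up to $k$ polynomials; unused strategies pay 0. A tremble is then a $K$-witness iff $-f\le_K0$ for every polynomial $f$ that has been given.

\begin{theorem}\label{thm:perflow}
Let $n\ge6$, $k\ge1$, and $L=((n-4)!)^k$. There are $n$-player normal-form games $\Gamma_1$ and $\Gamma_2$, with $k+1$ strategies per player, and a pure profile $\sigma$ such that:
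\begin{itemize}
\item[(a)] in $\Gamma_1$, $\sigma$ is perfect, and for all $K\le\infty$ every $K$-witness has order at least $\min(L,K+1)$;
\item[(b)] in $\Gamma_2$, $\sigma$ is not perfect, but for all $\ell\ge1$ it has an $(\ell L-1)$-witness of order $\ell$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $N=n-3$ and $M=Nk$. List the variables of players $1,\dots,N$ as $x_1,\dots,x_M$, with $x_j$ owned by player $\lceil j/k\rceil$. Define new coordinates $y_1,\dots,y_M$ by
\[
x_i=\sum_{j=1}^{i}\binom{i-1}{j-1}y_j .
\]
Then $y_1=x_1$, and $y_j$ is a linear form in $x_1,\dots,x_j$. Let $W_j$ be the subspace where $y_l=0$ for all $l>j$. It consists of the vectors of values at $0,\dots,M-1$ of the polynomials of degree less than $j$. So, by interpolation, any $j$ of the $x_i$ span the linear forms on $W_j$.

For $1\le j<M$, let $\pi(j)=\lceil(j+1)/k\rceil+1$ be the player after the owner of $x_{j+1}$. Let $H=(N-2)k$. For $j\le H$, let $d_j=N-\lceil j/k\rceil\ge2$. Note that $\prod_{j\le H}d_j=((N-1)!)^k=L$.

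We claim that, for $j\le H$, there is a homogeneous polynomial $P_j(x)$ of degree $d_j$, admissible for $\pi(j)$, that agrees with $y_j^{d_j}$ on $W_j$. We construct such a polynomial for $y_j^e$ by induction on $e\le d_j$, starting with the constant 1. Suppose that we have one for some $e<d_j$, and consider one of its monomials. Among players $1,\dots,N$, at least $N-1-e\ge\lceil j/k\rceil$ differ from $\pi(j)$ and do not occur in the monomial. They own at least $j$ variables, so on $W_j$ the form $y_j$ is a linear combination of their variables. Multiplying each monomial by its own such combination completes the induction step.

Put $P_j=0$ for $H<j<M$, and let
\[
f_j=y_{j+1}-P_j\qquad(1\le j<M).
\]
Give $f_j$ to player $\pi(j)$. It is admissible, since $y_{j+1}$ involves only earlier players, and no player receives more than $k$ polynomials. Give $-\sum_jf_j$ to player $N+2$, and let $z$ be one of her variables. Finally, give player $N+3$ the polynomial $y_{H+1}-z$ in $\Gamma_1$, and $-y_{H+1}$ in $\Gamma_2$.

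The map $y\mapsto(y_1,f_1,\dots,f_{M-1})$ has the identity as its linear part, so it has a power series inverse. Let $y^*(t)$ be the inverse image of $(t,0,\dots,0)$. Then $y^*_1=t$, $y^*_j=O(t^2)$ for $j\ge2$, and $y^*_j=0$ for $j>H+1$. The corresponding point $x^*(t)$ has all coordinates equal to $t+O(t^2)$. We claim that
\begin{equation}\label{eq:chain}
y^*_{H+1}(t)=t^L(1+O(t)).
\end{equation}

We show by downward induction on $j\le H$ that $y^*_{j+1}$ and $(y^*_j)^{d_j}$ have the same leading term, or both vanish. The induction hypothesis implies that $\ord y^*_l\ge\ord y^*_{j+1}$ for all $l>j$; for $j=H$ this is immediate. In the coordinates $y$, the polynomial $P_j-y_j^{d_j}$ is homogeneous of degree at least 2 and vanishes on $W_j$. So each of its monomials contains some $y_l$ with $l>j$ and at least one more factor. At $y^*$, it is therefore zero or of order greater than $\ord y^*_{j+1}$. Since $y^*_{j+1}=P_j(x^*)$, the induction step follows. As $y^*_1=t$, we get \eqref{eq:chain}.

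In a $K$-witness for either game, $-f_j\le_K0$ for all $j$, and $\sum_jf_j\le_K0$. Hence each $f_j$ is $O(\eps^{K+1})$, or 0 if $K=\infty$. Applying the power series inverse gives
\begin{equation}\label{eq:approx}
y_{H+1}=x_1^L(1+O(x_1))+O(\eps^{K+1}),
\end{equation}
where the last term is absent if $K=\infty$.

In $\Gamma_1$, take $x=x^*(\eps)$, $z=y^*_{H+1}(\eps)$, and all other variables equal to $\eps$. This is an $\infty$-witness, so $\sigma$ is perfect. In any $K$-witness, $z>0$ and $z-y_{H+1}\le_K0$. So \eqref{eq:approx} gives $\ord z\ge\min(L,K+1)$, proving (a).

In $\Gamma_2$, an $\infty$-witness would have $y_{H+1}\le0$, contradicting \eqref{eq:approx} and $x_1>0$. So $\sigma$ is not perfect, by Theorem~\ref{thm:perf}. On the other hand, take $x=x^*(\eps^\ell)$ and all other variables equal to $\eps$. This tremble has order $\ell$, and its only positive gain is $y_{H+1}=O(\eps^{\ell L})$. This proves (b).
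\end{proof}

In two-player normal-form games, $\Delta=1$. In extensive form, a player also has to allow for her own later trembles, and this makes exponential growth possible.

\begin{proposition}\label{prop:two}
For all $t\ge3$, there is a two-player game of dimension $2t$ with a perfect equilibrium all of whose $\infty$-witnesses have order at least $\Fib_t$.
\end{proposition}

\begin{proof}
There are \emph{rounds} $1,\dots,t$, owned alternately by the two players. In round $j$, the owner chooses $a_j$ or $b_j$, and after $a_j$ she chooses stop or go. She knows only the number of the round and her own moves. Nature picks $j\in\{2,\dots,t-1\}$ and a sign, uniformly at random. Round $j\pm1$ is played according to the sign, and if it ends in go, round $j$ is played. The game then ends. The owner of round $j$ gets $-1$ if the sign is $-$ and round $j$ ends in go, or if the sign is $+$ and she plays $b_j$. All other payoffs are 0.

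Let $\sigma$ randomize evenly between $a_j$ and $b_j$, and always stop. Going never yields a positive gain. Let $p_j$ and $q_j$ be the probabilities of $a_j$ and of going in round $j$. The players are always indifferent in rounds 1 and $t$. For $1<j<t$, the owner of round $j$ is indifferent between $a_j$ and $b_j$ iff
\[
p_{j+1}q_{j+1}=p_{j-1}q_{j-1}q_j.
\]
So $p_j=1/2$ and $q_j=\eps^{\Fib_j}$ give an $\infty$-witness, and every $\infty$-witness has $\ord q_{j+1}=\ord q_j+\ord q_{j-1}$.
\end{proof}

We can now collect the bounds. Consider all games with at most $n$ players and dimension at most $m$. Let $\ell_{\rm seq}(n,m)$ be the least $\ell$ such that every sequential profile has a 0-witness of order at most $\ell$. Define $\ell_{\rm perf}(n,m)$ similarly, for perfect equilibria and $\infty$-witnesses. Let $K_{\rm perf}(n,m)$ be the least $K$ such that, for some $\ell$, the perfect equilibria are exactly the profiles that have a $K$-witness of order at most $\ell$. At most $m$ players have a choice to make, so we may assume that $n\le m$.

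\begin{corollary}\label{cor:main}
As $n\to\infty$, uniformly in $m\ge n$,
\[
\ell_{\rm seq}(n,m)=n^{(1/2+o(1))m},\qquad
\ell_{\rm perf}(n,m)=(\Theta(n))^m,\qquad
K_{\rm perf}(n,m)=(\Theta(n))^{2m}.
\]
For fixed $n\ge2$, $\ell_{\rm perf}(n,m)=2^{\Theta(m)}$. For fixed $n\ge3$, $\ell_{\rm seq}(n,m)=2^{\Theta(m)}$, while $\ell_{\rm seq}(2,m)\le m$.
\end{corollary}

\begin{proof}
The upper bounds are Theorems~\ref{thm:seq} and~\ref{thm:perf}. The lower bounds for fixed $n$ are the Fibonacci bounds in Theorem~\ref{thm:seqlow} and Proposition~\ref{prop:two}.

For $\ell_{\rm seq}$, apply Theorem~\ref{thm:seqlow} with $b=\lfloor n/\log n\rfloor$ and $T=\lfloor m/(b+1)\rfloor-1$. For large $n$ we have $3b+1\le n$. Moreover, $Tb=(1-o(1))m$ and $\log b=(1-o(1))\log n$. So $\chi(b)^T=n^{(1/2-o(1))m}$.

For $\ell_{\rm perf}$, apply Theorem~\ref{thm:perflow} with $k=\lceil m/n\rceil$ and $n'=\lfloor m/k\rfloor$ players. Then $\lfloor n/2\rfloor\le n'\le n$, $k\le2m/n$, and $m-k<n'k\le m$. Since $(n'-4)!\ge(n'/e)^{n'}/(n')^4$,
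\[
L\ge(n'/e)^m\,(n')^{-5k}\ge(cn)^m
\]
for an absolute constant $c>0$. By part (a), $\ell_{\rm perf}(n,m)\ge L$.

Finally, suppose that order $\ell$ and precision $K$ characterize perfect equilibrium. A pure profile has no tremble of order 0, so $\ell\ge1$. By part (b), $K\ge\ell L$. Then part (a) gives $\ell\ge L$, so $K\ge L^2$.
\end{proof}

Theorem~\ref{thm:seq} shows that the field $\R(\eps)$ of rational functions suffices for sequential equilibrium. For perfect equilibrium it does not, whatever the order. This is why Theorem~\ref{thm:perf} uses either algebraic functions or finite precision.

\begin{example}
Take seven players with two strategies each, where player $i$ owns $x_i$. Give players $1,\dots,5$ the polynomials
\[
x_4-x_5,\quad x_5-x_4,\quad x_1-x_2,\quad x_2-x_3,\quad x_3-x_1,
\]
respectively, and give players 6 and 7 the polynomials $\pm(x_4x_5-x_1+x_1x_2x_3)$. A tremble is an $\infty$-witness iff $x_1=x_2=x_3=u$ and $x_4=x_5=v$, with $v^2=u-u^3$. There is a power series solution with $v=\eps$ and $u=\eps^2+\cdots$, so $\sigma$ is perfect. But this curve has genus 1, so it has no nonconstant solution in rational functions.
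\end{example}

\section{Conclusions}\label{sec:conc}

The program $\EQEF$ characterizes sequential and perfect equilibrium using polynomial priors in one infinitesimal and finitely many terms of expected utility. We have found the optimal exponents for the order and the precision that this requires. Govindan and Klumpp's translation between polynomial profiles and lexicographic probability systems (restated in \cite{CGP21}) preserves both parameters. So Theorems~\ref{thm:perf} and~\ref{thm:perflow} also give upper and lower bounds for the two constants in their theorem. If a game has imperfect recall but no path visits an information set twice, our characterizations apply to the game in which each information set is a separate player.

Several earlier results are close in spirit. Miltersen \cite{Mil26} uses a determinant argument to bound the exponents of monomial strategies in recursive games. Anagnostides et al.\ \cite{ABF25} show that a perturbation may have to be doubly exponentially small before approximately perfect equilibria are near exact ones. Their result concerns the size of a perturbation, whereas ours concern the relative sizes of the trembles that support a given equilibrium. The bounds of \cite{CGP21} combine general estimates for curve selection and for the \L ojasiewicz inequality. The general \L ojasiewicz bound of Basu and Mohammad-Nezhad \cite{BM22}, for degree $d$ and $p$ variables, is $(8d)^{2(p+7)}$, which would lose a factor of 2 in the exponent here. Lemma~\ref{lem:alg} supplies both of the estimates that we need without that loss.

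We have not determined the constants in the bases. For perfect equilibrium with $m$ a multiple of $n$, our bounds place $\ell_{\rm perf}(n,m)^{1/m}/n$ between $1/e-o(1)$ and $2+o(1)$. For sequential equilibrium, we do not know whether the lower bound can be raised to $(cn)^{m/2}$ for all $m\ge n$.

\end{document}
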